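\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=.95in]{geometry}
\usepackage[hidelinks,hypertexnames=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}\newtheorem{definition}[equation]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}
\renewcommand*{\thesection}{\ifnum\value{part}>0 \thepart.\fi\arabic{section}}
\newcommand{\paperpart}[1]{\refstepcounter{part}\setcounter{section}{0}\section*{Part \thepart.\ #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\sR}{\mathsf R}
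\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fv}{\mathfrak v}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\vol}{\operatorname{vol}}

\title{A short proof of homogeneity for real-analytic\\ volume-preserving actions of higher-rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rodriguez Hertz and Wang proved that an ergodic volume-preserving real-analytic action of a higher-rank lattice on a compact manifold is affine on an open set of full volume. We give a shorter proof of their theorem in its full generality. It starts from the same input, their superrigidity theorem for analytic germs, and it keeps their two-point joining. A double count with Bowen balls replaces entropy and Pesin theory. Iteration of a change of coordinates replaces Hilbert's fifth problem. The local homogeneous structure is integrated by carrying a stable--neutral--unstable factorization around a circle of Cartan elements. A developing map then gives the model.
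\end{abstract}

\section{The affine model}
Throughout, $\Gamma$ is a lattice in a connected semisimple real linear Lie group $G$ whose noncompact simple factors all have real rank at least two. It acts by real-analytic diffeomorphisms on a closed real-analytic manifold $M$ of dimension $d$, and it preserves an ergodic probability $m$ with positive $C^\infty$ density.

A \emph{double quotient} is a space $C=\Delta\backslash L/H$, where $L$ is a Lie group, $\Delta$ is a lattice in $L$ and $H$ is a compact subgroup. The invariant probability of $\Delta\backslash L$ projects to a probability $m_C$ on $C$. A map of $C$ is \emph{affine} if it is given by $\Delta gH\mapsto\Delta a\alpha(g)H$, where $a\in L$ and $\alpha\in\Aut(L)$ satisfy $\alpha(H)=H$ and $a\alpha(\Delta)a^{-1}=\Delta$. A point is \emph{smooth} if the quotient analytic structure near it is that of a manifold. If a finite-index subgroup $\Gamma_C<\Gamma$ acts on $C$ by affine maps, then $\Gamma$ acts on the induced space $Y=\Gamma\times_{\Gamma_C}C$, which consists of $[\Gamma:\Gamma_C]$ copies of $C$. Let $\nu$ be the average of the copies of $m_C$.

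\begin{theorem}[Rodriguez Hertz--Wang \cite{RHW}]\label{main}
For some connected double quotient $C$ and some affine action on $C$ of a finite-index subgroup $\Gamma_C<\Gamma$, the following holds. There is a $\Gamma$-equivariant analytic diffeomorphism $i:Y^\circ\to O$ from an invariant open set of smooth points of $Y$ onto an invariant open dense subset of $M$, with
\[
 \nu(Y^\circ)=m(O)=1,\qquad i_*(\nu|_{Y^\circ})=m .
\]
\end{theorem}

The proof below quotes one result that is not classical, the germ superrigidity theorem of~\cite{germ}, stated here as Theorem~\ref{germthm}. It is a substantial theorem, it is also the starting point of~\cite{RHW}, and we do not simplify its proof. It applies to every ergodic invariant probability, including a point mass, and gives charts that are only measurable in their centers. The work of~\cite{RHW} lies in passing from those charts to Theorem~\ref{main}. This passage is proved here in full, and no statement of~\cite{RHW} is assumed.

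\paragraph{Introduction.}
Theorem~\ref{main} belongs to Zimmer's program~\cite{ZimmerICM} of describing volume-preserving actions in higher rank by algebraic models. The blow-ups of Katok and Lewis~\cite{KL} show that one cannot take $O=M$ in general. Global models are known under hyperbolicity assumptions, for example from the work of Goetze and Spatzier~\cite{GS}, of Damjanovi\'c, Spatzier, Vinhage and Xu~\cite{DSVX}, and of Lee and Maldonado~\cite{LM}. For abelian actions of maximal rank, Katok and Rodriguez Hertz~\cite{KRH} built an algebraic model from nonuniform data. The use of a singular Cartan element, ergodic but isometric in a chosen direction, goes back to Katok and Spatzier~\cite{KS}.

The closest earlier work is~\cite{RHW}, and we follow its plan of moving the center of a chart in the directions fixed by such an element. Several steps are taken from that paper and proved again here. They are the reductions of Part~\ref{partI}, the continuation of charts along a fixed space, the joining of Lemma~\ref{joining}, properties (a)--(d) in Lemma~\ref{flows}, and the construction of sections by composing flows. So are the use of recurrence to spread local flow relations and the identification of the invariant volume in Lemma~\ref{embedding}.

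The main new steps are Proposition~\ref{law} and Theorem~\ref{integration}. The first rests on a volume comparison for Bowen balls of the kind used by Bowen and Ruelle~\cite{BR}. The second adapts an idea from the work of Spatzier and Vinhage~\cite{SV} and from~\cite{DSVX}, where words in coarse Lyapunov flows are rearranged by ordering the weights around a circle. Its conclusion is the univalence condition of Palais~\cite{Palais}; see also Kamber and Michor~\cite{KM}. The iteration in Lemma~\ref{flows} is H.~Cartan's method for groups of holomorphic maps~\cite{Cartan}. The form $\omega$ of Section~\ref{sec:sections} is the canonical form of Gelfand and Kazhdan~\cite{GK}.

\paragraph{Outline of the proof.}
\begin{enumerate}[leftmargin=*,label=\arabic*.]
\item \textbf{A probability on charts.}
Germ superrigidity gives a representation $\rho$ on $V=\R^d$ and an ergodic probability $\eta$ on the space of analytic charts $(V,0)\to M$. The typical charts with a given center form one orbit of a compact linear group $K$. On the suspension we use a group $A\cong\R^2$ all of whose nontrivial elements are ergodic.

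\item \textbf{Moving the center.}
Let $F\subset V$ be the fixed space of $\rho(b)$, where $e\ne b\in A$. In a chart, two-sided Bowen balls for $b$ are boxes that collapse onto a cube in $F$. Counting the boxes that cover a given point shows that, for most small $s\in F$, the value of a random chart at $s$ has the same law as its center (Proposition~\ref{law}). This treats all of $F$ at once. It replaces the entropy formulas, the stable manifold theory, the moment estimates for nonuniform lattices, and the separate argument for the trivial summand of $\rho$ in \cite[\S\S II.2, II.4]{RHW}.

The joining then gives a germ $u$ with $u(0)=s$ such that composition with $u$ preserves the law of the chart. High powers of such germs converge to flows (Lemma~\ref{flows}), so no structure theory of local groups is needed. These flows show that $\eta$ lives on an analytic $K$-bundle $P$ over an open subset of $M$. Together with $K$ they span a Lie algebra $\fl$ of vector fields parallelizing $P$. This algebra is canonical, so we need neither the linearization nor the connection of \cite[\S\S III.1, III.2]{RHW}.

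\item \textbf{Integration and development.}
By recurrence, the fields of $\fl$ that $b$ does not expand integrate almost everywhere. Writing a small group element as a product of stable, neutral and unstable factors, we attach to it an almost everywhere defined map. This rule is locally constant in $b$. Since $A\setminus\{e\}$ is connected, $b$ and $b^{-1}$ give the same rule, and this forces it to be a homomorphism (Theorem~\ref{integration}). The developing map therefore embeds each component of $P$ in a homogeneous space of finite volume. This replaces the analysis of Koopman generators and Mackey's point realization in \cite[\S\S III.3, III.4]{RHW}.
\end{enumerate}

\paperpart{An invariant probability on charts}\label{partI}
\noindent\textbf{Outline of Part I.}
Lemma~\ref{reduction} puts us in the setting of germ superrigidity. Proposition~\ref{frames} turns the resulting charts into an ergodic probability. Section~\ref{sec:suspension} suspends it and fixes the group $A$.

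\section{A lattice without compact factors}
If $d=0$ or $\Gamma$ is finite, then $m$ is carried by a finite orbit, which must be all of $M$. In that case we take $C$ to be a point. From now on $d>0$ and $\Gamma$ is infinite.

\begin{lemma}[Passage to finite index]\label{reduction}
Some normal finite-index subgroup $\Lambda\lhd\Gamma$ can be identified with a lattice in a connected group $G_0$ with the following properties. It is the group of real points of a simply connected semisimple algebraic group, and all its simple factors have real rank at least two. Conjugation by any $\gamma\in\Gamma$ agrees on $\Lambda$ with conjugation by some $g_\gamma\in G_0$.

Moreover, up to a null set $M$ is a disjoint union of $\Lambda$-invariant Borel sets $M_1,\dots,M_k$ such that the measures $m_j=k\,m|_{M_j}$ are $\Lambda$-ergodic probabilities permuted by $\Gamma$.
\end{lemma}
\begin{proof}
Write the real points of the simply connected algebraic group with the Lie algebra of $G$ as $G_0\times G_c$, where $G_c$ is the product of the compact factors. Since $G$ is linear, it is the quotient of this group by a finite central subgroup. The preimage of $\Gamma$ is finitely generated, so by Selberg's lemma it has a torsion-free normal subgroup of finite index \cite[Chapter~VI]{Rag}. The projections to $G$ and $G_0$ have compact kernels, so they map this subgroup isomorphically onto lattices. We call both images $\Lambda$, and take for $g_\gamma$ the $G_0$-component of a lift of $\gamma$.

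A $\Lambda$-invariant set of positive measure has at most $[\Gamma:\Lambda]$ translates, and they cover almost all of $M$. Its measure is thus at least $1/[\Gamma:\Lambda]$. Hence the algebra of invariant sets is generated by finitely many atoms $M_j$, and ergodicity makes $\Gamma$ transitive on them.
\end{proof}

\section{Charts and the compact group}
\begin{definition}[Charts]\label{charts}
Put $V=\R^d$. A \emph{chart} is the germ at $0$ of an analytic local diffeomorphism $\psi$ from $V$ to $M$. Its \emph{center} is $c(\psi)=\psi(0)$. The space $\cJ$ of charts carries the topology of convergence of all jets.

Let $u:(V,0)\to(V,s)$ be the germ of an analytic local diffeomorphism. Suppose $\psi$ continues analytically, as a local diffeomorphism, along the segment $[0,s]$. Then $\psi(s)$ is the value reached, and $\psi\circ u$ is the chart obtained from the germ reached. For a probability $\lambda$ on charts, $\lambda\circ u$ denotes the law of $\psi\circ u$. This notation includes the assertion that $\psi\circ u$ is defined almost everywhere.
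\end{definition}

Cover $M$ by finitely many compact sets $M^{(i)}$, each inside the domain of an analytic coordinate system $\varphi_i$. Let $\cJ_N$ consist of the charts such that, for some $i$,
\[
 c(\psi)\in M^{(i)},\qquad \|D_0(\varphi_i\psi)^{-1}\|\le N,\qquad \|D_0^n(\varphi_i\psi)\|\le n!\,N^n\quad(n\ge1).
\]
These sets are compact and exhaust $\cJ$, so $\cJ$ is a standard Borel space. Continuation along a segment consists of finitely many re-expansions of power series within some $\cJ_N$. The operations of Definition~\ref{charts} are therefore Borel maps on Borel domains.

\begin{theorem}[Germ superrigidity, {\cite[Part~I, Theorem~1.1]{germ}}]\label{germthm}
Let $G_0$ be as in Lemma~\ref{reduction}. Suppose a lattice $\Lambda<G_0$ acts analytically on a closed analytic $d$-manifold and preserves an ergodic Borel probability. Then there are an algebraic representation $\rho:G_0\to\GL(V)$, a compact group $K_0<\GL(V)$ centralizing $\rho(G_0)$, a measurable $K_0$-valued cocycle $\kappa$, and a measurable family of charts $\Phi_x$ with center $x$, such that on an invariant set of full measure
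\[
 \gamma\circ\Phi_x=\Phi_{\gamma x}\circ\rho(\gamma)\kappa(\gamma,x)\qquad(\gamma\in\Lambda).
\]
\end{theorem}

Apply this theorem to $m_1$, and let $\Lambda$ act on $\cJ$ by $\gamma\cdot\psi=\gamma\circ\psi\circ\rho(\gamma)^{-1}$. We shall use the following consequence of extremality: if an invariant probability has an ergodic image under an equivariant map, then almost all its ergodic components have that same image.

\begin{proposition}[The law of a chart]\label{frames}
There are an ergodic $\Lambda$-invariant probability $\eta=\int\eta_x\,dm_1(x)$ on $\cJ$ with $c_*\eta=m_1$, a closed subgroup $K<K_0$, and a $\Lambda$-invariant Borel set $P_0\subset c^{-1}(M_1)$ of full measure, with the following property. Each nonempty fiber $P_0\cap c^{-1}(x)$ is a single $K$-orbit, and the conditional measure $\eta_x$ is its Haar probability.
\end{proposition}
\begin{proof}
Choose $x$ according to $m_1$ and, independently, $h$ according to Haar measure on $K_0$. The law of $\Phi_x\circ h$ is $\Lambda$-invariant. Almost every ergodic component of it projects to $m_1$ and is carried by $\bigcup_x\Phi_xK_0$. Let $\eta$ be such a component, and put $K=\{h\in K_0:\eta\circ h=\eta\}$.

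For the joining $\int\eta_x\otimes\eta_x\,dm_1(x)$, the function $\psi^{-1}\circ\psi'$ has values in $K_0$. It is $\Lambda$-invariant because $K_0$ centralizes $\rho(\Lambda)$. On almost every ergodic component it is constant and both marginals are $\eta$, so the constant belongs to $K$. Thus almost every $\eta_x$ is carried by one $K$-orbit, and it is $K$-invariant because $\eta$ is. Take for $P_0$ the union of the supports of the $\eta_x$ over a suitable invariant conull Borel subset of $M_1$.
\end{proof}

\section{The suspension}\label{sec:suspension}
Let $X=(G_0\times M)/\Lambda$, a bundle over $G_0/\Lambda$ on which $G_0$ acts from the left. We identify $M$ with the fiber over the identity coset, so that the fibers are the sets $gM$. Let $\widehat\cJ$ be the space of charts with values in fibers of $X$, with the action
\[
 g\cdot z=g\circ z\circ\rho(g)^{-1}\qquad(g\in G_0).
\]
As a $G_0$-space it is $(G_0\times\cJ)/\Lambda$, and Definition~\ref{charts} applies to it. For a $\Lambda$-invariant probability $\lambda$ on $M$ or on $\cJ$, put $\widehat\lambda=\int_{G_0/\Lambda}g_*\lambda\,dg$, using Haar probability. Thus $c_*\widehat\eta=\widehat m_1$.

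\begin{lemma}[A plane of ergodic elements]\label{plane}
There is a subgroup $A\cong\R^2$ of a split torus of $G_0$ such that every $b\in A\setminus\{e\}$ is ergodic for $\widehat\lambda$ whenever $\lambda$ is $\Lambda$-ergodic.
\end{lemma}
\begin{proof}
Embed $\R^2$ in a split torus of each simple factor, and let $A$ be the diagonal. The subgroups contracted by $b$ and by $b^{-1}$ generate a connected normal subgroup. It is all of $G_0$, since $b$ is nontrivial in each factor. By Mautner's lemma a $b$-invariant function in $L^2(\widehat\lambda)$ is $G_0$-invariant. It is constant because the suspension of an ergodic action is ergodic.
\end{proof}

Choose a basis $e_1,\dots,e_d$ of eigenvectors of $\rho(A)$, and use the maximum norm in this basis. Write $B(r)\subset V$ for the open cube and $\BB(r)\subset V\otimes\mathbb C$ for the open polydisc of radius $r$. Give the fibers of $X$ continuously varying Riemannian metrics.

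A \emph{block} is a set $D=Q\cdot\cJ_n\subset\widehat\cJ$ with $Q\subset G_0$ compact. Blocks have $\widehat\eta$-measure arbitrarily close to one. The charts in a block have uniform holomorphic bounds in coordinates, so the inverse function theorem gives constants $r_D>0$ and $N_D\ge1$ with these properties.
\begin{enumerate}[label=(B\arabic*)]
\item Every $z\in D$ embeds a neighborhood of $\overline{B(r_D)}$ in its fiber $gM$. On this cube, $N_D$ bounds $\|Dz\|$, $\|(Dz)^{-1}\|$, the Jacobian of $z$ from Lebesgue measure to $g_*m$, and the reciprocal of this Jacobian.
\item For each $r\le r_D$ there is $R\in(0,r)$ such that, if $z$ and $z\circ u$ lie in $D$ and $|u(0)|<R$, then $u$ extends to a holomorphic map $\BB(4R)\to\BB(r)$.
\end{enumerate}

\paperpart{Moving the center of a chart}\label{partII}
\section{The bundle of charts}
Let $\Gamma_1=\{\gamma\in\Gamma:\gamma_*m_1=m_1\}$, and let $\fk$ be the Lie algebra of $K$. This part proves the following statement.

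\begin{proposition}[The local homogeneous structure]\label{bundle}
There are a $\Gamma_1$-invariant open set $O_1\subset M$ with $m_1=k\,m|_{O_1}$ and a $\Lambda$-invariant set $P\subset\cJ$ with $\eta(P)=1$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $c:P\to O_1$ is an analytic principal $K$-bundle. Locally $\eta$ is the product of $m_1$ and Haar probability on $K$.
\item There is a Lie algebra $\fl$ of analytic vector fields on $P$ such that evaluation $\fl\to T_\psi P$ is bijective at every point. It contains the generators of $K$ and is normalized by $K$.
\item The group $\Lambda$ acts analytically on $P$ and normalizes $\fl$. Its action on $\fl$ extends to a continuous representation $\varrho:G_0\to\Aut(\fl)$.
\item Every element of $\Gamma_1$ is covered by an analytic diffeomorphism of $P$ normalizing $K$ and $\fl$.
\end{enumerate}
\end{proposition}

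\noindent\textbf{Proof outline.}
Proposition~\ref{law} finds displacements that preserve the law of the center. Lemma~\ref{joining} promotes each of them to a change of coordinates that preserves the law of the chart. Lemma~\ref{flows} passes from these changes to flows, and Section~\ref{sec:sections} builds $P$ from the flows.

\section{A double count with Bowen balls}\label{sec:count}
In this section and the next, fix $b\in A\setminus\{e\}$ such that the fixed space $F$ of $\rho(b)$ is nonzero. Put $F(r)=F\cap B(r)$. Fix also a block $D_*$ with $\widehat\eta(D_*)>1/2$, and let $r_0=r_{D_*}$.

For almost every $z$, some $b^n\cdot z$ lies in $D_*$. The formula $z=b^{-n}\circ(b^n\cdot z)\circ\rho(b)^n$ then extends $z$ to an embedding of the box $\rho(b)^{-n}B(r_0)$, which contains $F(r_0)$. So for almost every $z$, the point $z(s)$ and the chart $z\circ u$ are defined for all $s\in F(r_0)$ and all $u$ with $u(0)\in F(r_0)$. They depend continuously on $s$ and on the jets of $u$.

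Let $\mu_s$ be the law of $z(s)$ under $\widehat\eta$. Since $(b\cdot z)(s)=b\,z(s)$, it is $b$-invariant and ergodic. It is weakly continuous in $s$ by dominated convergence, and $\mu_0=\widehat m_1$.

\begin{proposition}[Most displacements preserve the law]\label{law}
The set $S=\{s\in F(r_0):\mu_s=\widehat m_1\}$ has Lebesgue density one in $F$ at $0$.
\end{proposition}
\begin{proof}
Given $\epsilon>0$, take a block $D$ with $\widehat\eta(D)>1-\epsilon$. Put $N=N_D$ and fix any positive $r\le\min(r_0,r_D/(2N^2))$.

\smallskip\noindent\textbf{Bowen balls.}
For $n\ge1$ let $j$ range over the three values $0,n,-n$, and put
\[
 D_n=\bigcap_jb^{-j}D,\qquad |v|_n=\max_j|\rho(b)^jv|,\qquad E_n(t)=\{v\in V:|v|_n<t\}.
\]
On each fiber of $X$ use the norm $\|v\|_n=\max_j\|Db^j\,v\|$ for tangent vectors, and let $\mathsf B_n(y,t)$ be the open balls of its path metric. For $z\in D_n$, the identities $b^j\circ z=(b^j\cdot z)\circ\rho(b)^j$ hold on the convex set $\overline{E_n(r_D)}$ by analytic continuation. By (B1) we have $N^{-1}|v|_n\le\|Dz\,v\|_n\le N|v|_n$ at every point of this set. Hence
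\begin{equation}\label{balls}
 \mathsf B_n(z(0),t/N)\subset z(E_n(t))\subset\mathsf B_n(z(0),Nt)\qquad(z\in D_n,\ t\le r_D).
\end{equation}
For the first inclusion, note that a path from $z(0)$ can leave $z(E_n(t))$ only when its preimage under $z$ reaches $\partial E_n(t)$. By then it has length at least $t/N$.

\smallskip\noindent\textbf{The count.}
For $y\in gM$ let $I(y)=\{z\in D_n:y\in z(E_n(r))\}$. Suppose $z_0\in I(y)$. By \eqref{balls}, all charts of $I(y)$ have their centers in $\mathsf B_n(z_0(0),2Nr)\subset z_0(E_n(2N^2r))$. Under $g_*\eta$ the center has law $g_*m_1\le k\,g_*m$. Writing $|E|$ for Lebesgue measure, we get
\[
 (g_*\eta)(I(y))\le kN(2N^2)^d\,|E_n(r)| .
\]
Let $f:X\to[0,1]$ be continuous. Changing variables to $y=z(v)$ and exchanging the integrals over $z$ and $y$ gives
\begin{equation}\label{count}
 \begin{aligned}
 \int_{D_n}\int_{E_n(r)}f(z(v))\,dv\,d\widehat\eta(z)
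 &\le N\int_{G_0/\Lambda}\int_{gM}f(y)\,(g_*\eta)(I(y))\,d(g_*m)(y)\,dg\\
 &\le N'\,|E_n(r)|\int f\,d\widehat m ,
 \end{aligned}
\end{equation}
where $N'=kN^2(2N^2)^d$ does not depend on $n$.

\smallskip\noindent\textbf{The limit.}
The set $E_n(r)$ is the product of $F(r)$ and a box that shrinks to $0$. For $z\in D$, the mean of $f\circ z$ over $E_n(r)$ thus tends to its mean over $F(r)$. Divide \eqref{count} by $|E_n(r)|$ and let $n\to\infty$. Since $\widehat\eta(D\setminus D_n)\le2\epsilon$ and $\widehat\eta(D)>1-\epsilon$, we obtain
\[
 \frac1{|F(r)|}\int_{F(r)}\Bigl(\int f\,d\mu_s\Bigr)ds\le N'\int f\,d\widehat m+3\epsilon .
\]
By regularity of the measures, this holds for all Borel $f:X\to[0,1]$. Let $f$ be the indicator of the set of points that are Birkhoff generic under $b$ for none of $\widehat m_1,\dots,\widehat m_k$. Then $\int f\,d\widehat m=0$. Since $\mu_s$ is ergodic, $\int f\,d\mu_s=1$ unless $\mu_s$ is one of the $\widehat m_j$. So $\mu_s\in\{\widehat m_1,\dots,\widehat m_k\}$ for a proportion at least $1-3\epsilon$ of $F(r)$. For small $r$, continuity at $s=0$ excludes $\widehat m_2,\dots,\widehat m_k$.
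\end{proof}

\section{From displacements to flows}
\begin{lemma}[The two-point joining, after {\cite[\S II.3]{RHW}}]\label{joining}
Let $s\in F(r_0)$, and let $\lambda$ be an ergodic $b$-invariant probability on $\widehat\cJ$ with $c_*\lambda=\mu_s$. Then $\lambda=\widehat\eta\circ u$ for some invertible analytic germ $u:(V,0)\to(V,s)$ commuting with $\rho(b)$.
\end{lemma}
\begin{proof}
The equivariant maps $z\mapsto z(s)$ and $z'\mapsto z'(0)$ send $\widehat\eta$ and $\lambda$ to the same measure. Form the relatively independent joining over this common factor. A typical ergodic component of it has marginals $\widehat\eta$ and $\lambda$ and is carried by the pairs with $z(s)=z'(0)$. Fix such a component. For these pairs there is a unique germ $u_{z,z'}:(V,0)\to(V,s)$ with $z'=z\circ u_{z,z'}$, and
\[
 u_{b\cdot z,\,b\cdot z'}=\rho(b)\circ u_{z,z'}\circ\rho(b)^{-1}.
\]
In the basis $(e_i)$, the dynamics thus multiplies each Taylor coefficient of $u_{z,z'}$ by a positive constant. If that constant is not $1$, the coefficient vanishes almost everywhere by Poincar\'e recurrence. So every coefficient is invariant, and hence almost everywhere constant. The common germ $u$ has the required properties.
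\end{proof}

We write $\phi^t_\xi$ for the local flow of a vector field $\xi$.

\begin{lemma}[Flows preserving the law]\label{flows}
For every unit vector $v\in F$ there is an analytic vector field $\xi$ near $0\in V$ such that $\xi(0)$ is a nonzero multiple of $v$ and, for all small $t\ge0$,
\[
 \phi^t_\xi(0)\in F(r_0),\qquad \widehat\eta\circ\phi^t_\xi=\widehat\eta .
\]
\end{lemma}
\begin{proof}
Take $R$ from (B2) for the block $D_*$ and the radius $r_0$. Let $\cU$ be the set of invertible analytic germs $u$ at $0$ that commute with $\rho(b)$ and satisfy $u(0)\in F(R)$ and $\widehat\eta\circ u=\widehat\eta$. It has four properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{Every $u\in\cU$ extends to a holomorphic map $\BB(4R)\to\BB(r_0)$, and $\|(D_0u)^{-1}\|\le N_{D_*}^2$.} Indeed $\widehat\eta(D_*)>1/2$, so some $z$ has both $z$ and $z\circ u$ in $D_*$. We give $\cU$ the topology of locally uniform convergence on $\BB(4R)$. By Vitali's theorem, convergence near $0$ implies convergence in this topology.
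\item \emph{If $u,u'\in\cU$ and $|u(u'(0))|<R$, then $u\circ u'\in\cU$.} Commutation with $\rho(b)$ persists on $B(4R)\cap\rho(b)^{-1}B(4R)$. So $u\circ u'$ commutes with $\rho(b)$, and $u(F(R))\subset F(r_0)$. For almost every $z$, the continuation of $z\circ u$ along $[0,u'(0)]$ is therefore $w\mapsto z(u(w))$. Hence $(z\circ u)\circ u'=z\circ(u\circ u')$.
\item \emph{The set $\{u\in\cU:|u(0)|\le R/2\}$ is compact.} By (a) and Montel's theorem, any sequence in it has a subsequence $u_n$ converging to an invertible germ $u$. Then $z\circ u_n\to z\circ u$ almost everywhere, so $\widehat\eta\circ u=\widehat\eta$.
\item \emph{The elements of $\cU$ fixing $0$ are exactly those of $K$.} Clearly $K\subset\cU$. If $u\in\cU$ fixes $0$, then for some $z$ the charts $z$ and $z\circ u$ both lie in $G_0\cdot P_0$. They have the same center, so they differ by an element of $K$.
\end{enumerate}

\noindent\textbf{Normalization.}
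By Proposition~\ref{law} there are nonzero $s_n\in S$ with $s_n\to0$ and $s_n/|s_n|\to v$. Lemma~\ref{joining} with $\lambda=\widehat\eta$ gives $u_n\in\cU$ with $u_n(0)=s_n$. By (c) and (d), a subsequence converges to some $h\in K$. Replacing $u_n$ by $u_n\circ h^{-1}$, we may assume that $u_n\to\id$. Fix a linear complement $\mathfrak m$ of $\fk$ in $\operatorname{End}(V)$. Multiplication $(I+\mathfrak m)\times K\to\operatorname{End}(V)$ is a local diffeomorphism at $(I,I)$. So after composing on the right with elements of $K$ tending to $I$, we may also assume that $D_0u_n-I\in\mathfrak m$.

\smallskip\noindent\textbf{Iteration.}
Consider the neighborhood of the identity
\[
 \cN=\{u\in\cU:|u(0)|\le R/2,\ \ \|Du-I\|\le1/2\text{ on }\BB(2R)\}.
\]
Let $u=u_n$, with $n$ so large that $|s_n|<R/3$ and $u(\BB(R))\subset\BB(2R)$. If $u^j\in\cN$, then $u^{j+1}=u^j\circ u$ lies in $\cU$ by (b), and for $w\in\BB(R)$
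\[
 |u^{j+1}(w)-u^j(w)-(u(w)-w)|\le\tfrac12|u(w)-w| .
\]
If $u^0,\dots,u^{p-1}\in\cN$, summing gives
\begin{equation}\label{iterate}
 \tfrac12\,p\,|u(w)-w|\le|u^p(w)-w|\le\tfrac32\,p\,|u(w)-w|\qquad(w\in\BB(R)).
\end{equation}
By (a) the middle term is at most $2r_0$. As $s_n\ne0$, there is therefore a first exponent $p_n$ with $u_n^{p_n}\notin\cN$, and the maps $p_n(u_n-\id)$ are uniformly bounded on $\BB(R)$. Pass to a subsequence converging locally uniformly to a holomorphic map $\xi$, which is real on $V$. If $\xi$ were zero, \eqref{iterate} would give $u_n^{p_n}\to\id$, contrary to the choice of $p_n$. So $\xi\ne0$ and $p_n\to\infty$.

Now $u_n=\id+p_n^{-1}(\xi+o(1))$ is an Euler scheme for $\xi$ with step $1/p_n$. For small $t\ge0$ it follows that $u_n^{\lfloor tp_n\rfloor}\to\phi^t_\xi$ near $0$, and $\phi^t_\xi\in\cU$ by (c). By construction $\xi(0)=\lim p_ns_n\in\R v$ and $D_0\xi\in\mathfrak m$. If $\xi(0)=0$, then (d) shows that $\xi$ is a linear field in $\fk$. Then $\xi=D_0\xi\in\fk\cap\mathfrak m=0$, a contradiction.
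\end{proof}

\section{Sections and the Lie algebra}\label{sec:sections}
\begin{proof}[Proof of Proposition~\ref{bundle}]
Call the germ at $0\in V$ of an analytic vector field $\xi$ \emph{admissible} if $\eta\circ\phi^t_\xi=\eta$ for all small $t\ge0$. Since $\dim A=2$, each basis vector $e_i$ is fixed by some $b\in A\setminus\{e\}$. Let $\xi_i$ be the field that Lemma~\ref{flows} gives for this $b$ and $v=e_i$. Composition with its flow preserves the fibers of $\widehat\cJ\to G_0/\Lambda$. So for almost every $g\in G_0$ it preserves $g_*\eta$, first for small rational $t\ge0$ and then, by continuity, for all small $t\ge0$. This says that the pullbacks $\rho(g)^*\xi_i$ are admissible for almost every $g$. Fix one such $g$ and put $\zeta_i=\rho(g)^*\xi_i$. The vectors $\zeta_1(0),\dots,\zeta_d(0)$ form a basis of $V$.

\smallskip\noindent\textbf{Sections.}
A \emph{section} over an open set $U\subset M$ is a family of charts $\sigma_x$ with center $x\in U$ such that $(x,w)\mapsto\sigma_x(w)$ is analytic near $U\times\{0\}$ and $\sigma_x\in P_0$ for $m$-almost every $x\in U$.

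\begin{claim}
Some nonempty open set carries a section.
\end{claim}
\begin{claimproof}
For small $t\in(0,\infty)^d$, compose a chart $\psi$ successively with $\phi^{t_1}_{\zeta_1},\dots,\phi^{t_d}_{\zeta_d}$. Each step preserves $\eta$, so the result is defined and lies in $P_0$ for almost every $\psi$. By Fubini's theorem we can fix one $\psi$ for which this holds for almost every such $t$. When $t$ is small enough for this $\psi$, the result is the ordinary composite $\psi\circ\phi^{t_1}_{\zeta_1}\circ\dots\circ\phi^{t_d}_{\zeta_d}$, which is jointly analytic in $t$ and the space variable. The map from $t$ to its center has invertible derivative at $t=0$. Invert this map on a small box in the positive orthant.
\end{claimproof}

Let $\sigma,\sigma'$ be two sections. On their common domain put $h(x)=(D_0\sigma_x)^{-1}D_0\sigma'_x$. The relations $h(x)\in K$ and $\sigma'_x=\sigma_x\circ h(x)$ hold almost everywhere, hence everywhere by continuity. Let $O_1$ be the union of the domains of all sections, and let $P$ be the union of the orbits $\sigma_xK$. Then $P\to O_1$ is an analytic principal $K$-bundle. It is closed in $c^{-1}(O_1)\subset\cJ$, and taking $1$-jets embeds it in the frame bundle of $M$.

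Call a map $T\psi=\gamma\circ\psi\circ u$ of $\cJ$ a \emph{symmetry} if $\gamma\in\Gamma$, the invertible analytic germ $u$ fixes $0$, and $T_*\eta=\eta$. The symmetries form a group containing $\Lambda$ and $K$. A symmetry maps the support of $\eta_x$ onto that of $\eta_{\gamma x}$ for $m_1$-almost every $x$, so it takes sections to sections. Thus $\gamma O_1=O_1$, and $T$ is an analytic diffeomorphism of $P$. It permutes the fibers, so $u^{-1}Ku=K$ and $T$ normalizes $K$.

In particular $O_1$ is $\Lambda$-invariant. It has positive volume and is contained in $M_1$ up to a null set. Ergodicity gives $m_1=k\,m|_{O_1}$, and (i) follows from Proposition~\ref{frames}.

\smallskip\noindent\textbf{The Lie algebra.}
A vector in $T_\psi P$ is the velocity $\dot\psi$ of a family of charts $\psi_t$ with $\psi_0=\psi$. Attach to it the germ of vector field
\[
 \omega_\psi(\dot\psi)(w)=(D_w\psi)^{-1}\,\partial_t|_{t=0}\psi_t(w).
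\]
The linear map $\omega_\psi$ is injective, even after passing to $1$-jets. Put $\fv=\fk\oplus\R\zeta_1\oplus\dots\oplus\R\zeta_d$.

\begin{claim}\label{constant}
For every $\psi\in P$, the image of $\omega_\psi$ contains all admissible fields and equals $\fv$.
\end{claim}
\begin{claimproof}
Let $\xi$ be admissible and let $W\subset P$ be open and relatively compact. For small $t\ge0$, the map $\psi\mapsto\psi\circ\phi^t_\xi$ is continuous from $W$ to $c^{-1}(O_1)$. It sends almost every point into the closed subset $P$, and therefore every point. Differentiating at $t=0$ puts $\xi$ in the image of $\omega_\psi$. The fields in $\fk$ and the $\zeta_i$ are admissible, and $\dim\fv=\dim P$.
\end{claimproof}

For $\xi\in\fv$ we thus have an analytic field $\bar\xi(\psi)=\omega_\psi^{-1}(\xi)$ on $P$. It is characterized by the condition that $(\bar\xi,-\xi)$ is tangent to the fibers of the submersion $(\psi,w)\mapsto\psi(w)$, defined near $P\times\{0\}$. Tangency to the fibers is preserved by brackets, so $\omega([\bar\xi,\bar\zeta])=-[\xi,\zeta]$ at every point. Hence $\fv$ and $\fl=\{\bar\xi:\xi\in\fv\}$ are Lie algebras, and $\xi\mapsto-\bar\xi$ is an isomorphism between them.

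For a symmetry $T\psi=\gamma\circ\psi\circ u$, the chain rule gives $T_*\bar\xi=\overline{u^*\xi}$. So symmetries normalize $\fl$, which completes (ii). By Claim~\ref{constant}, $\fv$ contains $\rho(g)^*\xi_i$ for almost every $g$, and by continuity for every $g$. It is spanned by these fields and $\fk$, so it is $\rho(G_0)$-invariant. The formula $\varrho(g)\bar\xi=\overline{\rho(g)_*\xi}$ proves (iii).

\smallskip\noindent\textbf{The stabilizer of $m_1$.}
Let $\gamma\in\Gamma_1$. The map $\psi\mapsto\gamma\circ\psi\circ\rho(g_\gamma)^{-1}$ normalizes the action of $\Lambda$ on $\cJ$. It therefore sends $\eta$ to an ergodic invariant probability $\eta'$ with $c_*\eta'=m_1$. Lemmas~\ref{plane} and~\ref{joining}, with $s=0$, give $\widehat{\eta'}=\widehat\eta\circ u$ for a germ $u$ fixing $0$. Over a typical coset $g\Lambda$ this reads $\eta'=\eta\circ u'$, where $u'=\rho(g)^{-1}u\rho(g)$. So $\psi\mapsto\gamma\circ\psi\circ\rho(g_\gamma)^{-1}\circ(u')^{-1}$ is a symmetry covering $\gamma$. This proves (iv) and the invariance of $O_1$.
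\end{proof}

\paperpart{Development onto the model}\label{partIII}
\noindent\textbf{Outline of Part III.}
The manifold $P$ is locally a Lie group, but the fields of $\fl$ need not be complete. Theorem~\ref{integration} shows that a path in $P$ closes up whenever the corresponding path in the group does. Lemma~\ref{embedding} deduces that each component of $P$ is an open subset of a homogeneous space. Dividing by the compact group gives Theorem~\ref{main}.

\section{Integration around a circle of ergodic elements}
\begin{theorem}[Closed paths]\label{integration}
Let $A\cong\R^2$ act by diffeomorphisms on a manifold $\Omega$ and preserve a probability in the Lebesgue class, with every $b\in A\setminus\{e\}$ ergodic. Let $\fl=\bigoplus_\chi\fl_\chi$ be a finite-dimensional Lie algebra of smooth vector fields on $\Omega$, where the $\chi$ are linear forms on $A$ and $b_*\xi=e^{\chi(b)}\xi$ for $\xi\in\fl_\chi$. Identify $\fl$ also with the left-invariant fields of its simply connected group $\widetilde L$.
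\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\xi\in\fl_\chi$ and small $|t|$, the map $\phi^t_\xi$ is defined almost everywhere on $\Omega$.
\item Let $\beta:[0,1]\to\Omega$ and $\tilde\beta:[0,1]\to\widetilde L$ be integral curves of the same continuous time-dependent field $\xi_t\in\fl$. If $\tilde\beta$ is closed, then so is $\beta$.
\end{enumerate}
\end{theorem}

A single ergodic map would not suffice for (ii). A counterexample is a pseudo-Anosov automorphism of a translation surface of genus two with its cone points removed, where $\beta$ turns through the angle $2\pi$ around a cone point.

\begin{proof}
By Lie's theorem the fields integrate to a local right action. That is, for each relatively compact open $D\subset\Omega$ there are an identity neighborhood $W\subset\widetilde L$ and a smooth map $D\times W\to\Omega$, $(z,g)\mapsto zg$, such that $ze=z$ and $g\mapsto zg$ intertwines the two copies of $\fl$.

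Let $\mathcal G$ be the group of invertible transformations of $\Omega$ preserving the Lebesgue class, modulo null sets and written on the right. If $\xi\in\fl$ is small and $\phi^{\pm1}_\xi$ are defined almost everywhere, let $\sR(\exp\xi)\in\mathcal G$ be the class of $\phi^1_\xi$. For $b\ne e$, split $\fl=\fl_b^-\oplus\fl_b^0\oplus\fl_b^+$ according to the sign of $\chi(b)$. The three summands and $\mathfrak q_b=\fl_b^-\oplus\fl_b^0$ are subalgebras. Let $Q_b<\widetilde L$ be the connected subgroup with Lie algebra $\mathfrak q_b$, in its Lie group topology.

\begin{claim}\label{half}
The map $\sR$ is defined near $e$ in $Q_b$, and $\sR(qq')=\sR(q)\sR(q')$ for small $q,q'\in Q_b$.
\end{claim}
\begin{claimproof}
Give $Q_b$ a left-invariant metric for which the weight spaces are orthogonal. The automorphism $\sigma$ of $\widetilde L$ with derivative $b_*$ maps each ball $Q_b(\delta)$ about $e$ into itself. Fix a nonempty $D$ as above and $\delta$ with $Q_b(\delta)\subset W$. For almost every $z$ there is $n\ge0$ with $b^nz\in D$, and we put
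\[
 \theta_z(q)=b^{-n}\bigl((b^nz)\,\sigma^n(q)\bigr)\qquad(q\in Q_b(\delta)).
\]
This map sends $e$ to $z$ and intertwines the two copies of $\mathfrak q_b$. On a connected identity neighborhood, a map with these two properties is unique. Restricting $\theta_z$ to one-parameter subgroups shows that $\sR(q)$ is defined for small $q$, with $z\sR(q)=\theta_z(q)$. Fix a small $q$. For almost every $z$ both $\theta_z$ and $\theta_{z\sR(q)}$ exist, and uniqueness gives $\theta_z(qq')=\theta_{z\sR(q)}(q')$ for $q'\in Q_b(\delta/2)$.
\end{claimproof}

Every $\fl_\chi$ lies in $\mathfrak q_b$ or in $\mathfrak q_{b^{-1}}$, so (i) follows.

\smallskip\noindent\textbf{Turning $b$.}
Every small $g\in\widetilde L$ is uniquely a product $g^-g^0g^+$ of exponentials of small elements of $\fl_b^-$, $\fl_b^0$ and $\fl_b^+$. Put
\[
 \sR_b(g)=\sR(g^-)\,\sR(g^0)\,\sR(g^+).
\]
Let $a\in A\setminus\{e\}$ be so close to $b$ that $\fl_b^\pm\subset\fl_a^\pm$. Factor $g^0=h^-h^0h^+$ according to the three subalgebras $\fl_b^0\cap\fl_a^-$, $\fl_b^0\cap\fl_a^0$ and $\fl_b^0\cap\fl_a^+$. Then $g=(g^-h^-)\,h^0\,(h^+g^+)$ is the factorization of $g$ for $a$. Apply Claim~\ref{half} to $a$ and $a^{-1}$, and then to $b$. For all small $g$ this gives
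\[
 \sR_a(g)=\sR(g^-)\,\sR(h^-)\sR(h^0)\sR(h^+)\,\sR(g^+)=\sR_b(g).
\]
So the germ of $\sR_b$ at $e$ is a locally constant function of $b$. Since $A\setminus\{e\}$ is connected, $\sR_b=\sR_{b^{-1}}$ near $e$.

\smallskip\noindent\textbf{The group law.}
Fix $b$. Claim~\ref{half} gives $\sR_b(g)=\sR(g^-g^0)\sR(g^+)$. Left multiplication by a small $q\in Q_b$ changes only the factor $g^-g^0$, so
\[
 \sR_b(qg)=\sR(q)\,\sR_b(g)
\]
for all small $g$. Because $\sR_b=\sR_{b^{-1}}$, the same identity holds for small $q\in Q_{b^{-1}}$. Using it three times, we find for small $g,g'$ that
\[
 \sR_b(gg')=\sR(g^-)\sR(g^0)\sR(g^+)\,\sR_b(g')=\sR_b(g)\,\sR_b(g').
\]
A local homomorphism from a simply connected Lie group to any group agrees near $e$ with a homomorphism \cite[Chapter~II, \S VII]{Chevalley}. Call this homomorphism $\widetilde\sR:\widetilde L\to\mathcal G$.

\smallskip\noindent\textbf{Closing the path.}
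Choose $D$ containing the image of $\beta$. For all sufficiently small $g$ we have $z\widetilde\sR(g)=zg$ for almost every $z\in D$, since both sides follow the same three short flow lines. Take a fine subdivision $0=t_0<\dots<t_n=1$ and put $g_j=\tilde\beta(t_{j-1})^{-1}\tilde\beta(t_j)$. Then $\beta(t_j)=\beta(t_{j-1})g_j$. The map $z\mapsto(\cdots((zg_1)g_2)\cdots)g_n$ is continuous near $\beta(0)$ and sends $\beta(0)$ to $\beta(1)$. It agrees almost everywhere there with $\widetilde\sR(g_1\cdots g_n)=\widetilde\sR(e)=\id$. Hence $\beta(1)=\beta(0)$.
\end{proof}

\section{The developing map and the double quotient}
Return to $P$, $\fl$ and $\varrho$ of Proposition~\ref{bundle}. Let $\widetilde L$ be the simply connected group of $\fl$, and fix a connected component $P^\circ$ of $P$.

\begin{lemma}[The open embedding]\label{embedding}
For some lattice $\Delta_0<\widetilde L$, the manifold $P^\circ$ is analytically identified with an open conull subset of $Z=\Delta_0\backslash\widetilde L$. Under this identification $\fl$ generates the right translations, and $\eta|_{P^\circ}$ is a multiple of Haar measure. Every diffeomorphism of $P^\circ$ normalizing $\fl$ extends uniquely to an analytic diffeomorphism of $Z$, which preserves Haar measure and normalizes the right translations.
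\end{lemma}
\begin{proof}
Put $\Omega=(G_0\times P)/\Lambda$. Extend $\xi\in\fl$ from the fiber $P$ to $\Omega$ by taking $g_*(\varrho(g)^{-1}\xi)$ on the fiber $g\cdot P$. By Proposition~\ref{bundle}(iii) this is well defined and preserves brackets, and $g_*\xi=\varrho(g)\xi$ for $g\in G_0$. The measure $\widehat\eta$ is smooth and positive on $\Omega$, and $\varrho(A)$ is diagonalizable with positive eigenvalues. So Theorem~\ref{integration} applies to the group $A$ of Lemma~\ref{plane}.

\smallskip\noindent\textbf{Injectivity.}
The fields of $\fl$ parallelize the universal cover $\widetilde P$ of $P^\circ$. Hence there is an analytic local diffeomorphism $\dev:\widetilde P\to\widetilde L$ carrying them to the left-invariant fields, and it is unique up to left translation. The deck transformations thus correspond to left translations, by the elements of a subgroup $\Delta_0<\widetilde L$.

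Suppose two points of $\widetilde P$ develop into the same $\Delta_0$-orbit. After applying a deck transformation to one of them, we may assume that their developments are equal. A smooth path between them is an integral curve of some $\xi_t\in\fl$, and its development is closed. By Theorem~\ref{integration}(ii), its projection to $P^\circ\subset\Omega$ is closed. So the induced map $P^\circ\to\Delta_0\backslash\widetilde L$ is injective. If a nonempty open set of $\widetilde P$ projects injectively to $P^\circ$, its development is therefore an open set meeting each $\Delta_0$-orbit at most once. Hence $\Delta_0$ is discrete, and $P^\circ\to Z$ is an analytic open embedding.

\smallskip\noindent\textbf{Volume.}
By Theorem~\ref{integration}(i) and Fubini's theorem, the short-time flows of a basis of weight vectors are defined almost everywhere on some fiber $g\cdot P$. Applying $g^{-1}$ gives a basis of $\fl$ with the same property on $P$. The one-parameter subgroups of this basis generate $\widetilde L$ and preserve $P^\circ\subset Z$ up to null sets. Since $\widetilde L$ is transitive on $Z$, the set $P^\circ$ is conull.

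A Lebesgue measure on $\fl$ defines a smooth measure $\vol$ on $P$ and on $Z$. As $G_0$ is connected and semisimple, $\det\varrho=1$, and so $\Lambda$ preserves $\vol$ on $P$. By ergodicity $\eta$ is a constant multiple of $\vol$. In particular $\vol(Z)=\vol(P^\circ)<\infty$. A diffeomorphism of $Z$ normalizing $\fl$ multiplies $\vol$ by a constant, which must then be $1$. This applies to the right translations, so $\Delta_0$ is a lattice.

\smallskip\noindent\textbf{Extension.}
Suppose a diffeomorphism of $P^\circ$ normalizes $\fl$. It induces some $\alpha\in\Aut(\widetilde L)$. By uniqueness of the developing map, a lift $\widetilde T$ satisfies $\dev(\widetilde Tp)=a\,\alpha(\dev p)$ for some $a\in\widetilde L$. The lift normalizes the deck group, so $a\alpha(\Delta_0)a^{-1}=\Delta_0$. The extension is $\Delta_0g\mapsto\Delta_0a\alpha(g)$, and it is unique because $P^\circ$ is dense.
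\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $U=c(P^\circ)$ is a component of $O_1$. The group $H=\{h\in K:P^\circ h=P^\circ\}$ is open in $K$, hence compact, and $c:P^\circ\to U$ is a principal $H$-bundle.

\smallskip\noindent\textbf{The double quotient.}
By Lemma~\ref{embedding}, the action of $H$ extends to $Z$ and normalizes the right translations. Its generators belong to $\fl$, so its identity component acts by translations. Thus the Lie group $\widetilde L\rtimes H$ acts analytically on $Z$ from the right and preserves a finite measure. Let $L$ be its quotient by the kernel of this action. The Lie algebra of $L$ is the algebra of generating fields, which is $\fl$. So $L$ acts transitively with discrete stabilizers, and $Z=\Delta\backslash L$ for a lattice $\Delta<L$. The group $H$ embeds in $L$ because it acts freely on $P^\circ$.

Put $C=Z/H=\Delta\backslash L/H$ and $C^\circ=P^\circ/H$. Then $C$ is connected, and $C^\circ$ is an open, dense, conull set of smooth points. The map $c$ induces an analytic diffeomorphism $i_0:C^\circ\to U$, which carries $m_C$ to $m|_U/m(U)$.

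\smallskip\noindent\textbf{The translates of $U$.}
Suppose $\gamma\in\Gamma$ and $\gamma U$ meets $U$. Then $\gamma_*m_1$ and $m_1$ both equal $k\,m$ on a nonempty open set. Distinct $m_j$ are mutually singular, so $\gamma\in\Gamma_1$. Hence $\gamma$ preserves $O_1$, and $\gamma U=U$. The distinct translates of $U$ are thus disjoint, and they have the same positive volume. So the stabilizer $\Gamma_C$ of $U$ has finite index in $\Gamma$ and is contained in $\Gamma_1$. The open set $O=\Gamma U$ is conull by ergodicity, and therefore dense.

\smallskip\noindent\textbf{The affine action.}
Let $\gamma\in\Gamma_C$, and let $T$ cover it as in Proposition~\ref{bundle}(iv). After composing $T$ with an element of $K$, we may assume that it preserves $P^\circ$. Its extension to $Z$ then normalizes $H$ and the right translations. So $T(zg)=T(z)\alpha(g)$ for some $\alpha\in\Aut(L)$ with $\alpha(H)=H$. Write $T(\Delta)=\Delta a$. Then $T(\Delta g)=\Delta a\alpha(g)$, and comparing stabilizers gives $a\alpha(\Delta)a^{-1}=\Delta$. Thus $i_0^{-1}\gamma i_0$ extends to an affine map of $C$. These extensions are unique because $C^\circ$ is dense, so they form an action of $\Gamma_C$.

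Finally put $Y^\circ=\Gamma\times_{\Gamma_C}C^\circ$ and $i([\gamma,y])=\gamma\,i_0(y)$. This map is equivariant, and it sends the copies of $C^\circ$ by analytic diffeomorphisms onto the disjoint translates of $U$. Each translate has volume $1/[\Gamma:\Gamma_C]$, so $i_*(\nu|_{Y^\circ})=m$.
\end{proof}

\paragraph{Use of artificial intelligence.}
This manuscript was written by an AI system. Its arguments have not been refereed or formally verified.

\end{document}
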